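\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exponential tails for the complete and external hulls\\ of the $Q$-state Potts model on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the basis of simulations, Adams, Sander and Ziff conjectured that the hulls of critical Fortuin--Kasteleyn clusters wrapping around a cylinder have lengths and heights with exponential tails. We prove this on the square lattice, for both the complete and the external hull and for every real $1\le Q\le4$. Each tail lies between two constant multiples of a single exponential, with constants independent of the circumference. We also determine the mean length up to a constant factor, and show that an unusually long hull has a height proportional to its length.
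\end{abstract}

\section{Introduction}

The two-dimensional $Q$-state Potts model can be rewritten as a bond model whose connected components are the Fortuin--Kasteleyn (FK) clusters \cite{FK,Grimmett}. This form makes sense for real $Q$ and includes percolation at $Q=1$ and the Ising model at $Q=2$. For $1\le Q\le4$ the transition is continuous \cite{DST}, and the critical clusters are fractal. In this paper we study the boundaries of the clusters that wrap around a long cylinder.

A cluster has two natural boundaries. The complete hull follows it into every fjord, while the external hull skips the fjords with a microscopic entrance \cite{GA}. Their predicted dimensions are $D_H=1+\kappa/8$ and $D_{EP}=1+2/\kappa$, where $\sqrt Q=-2\cos(4\pi/\kappa)$ and $4\le\kappa\le6$ \cite{SD,Duplantier}. The corresponding arm exponents were derived rigorously for site percolation in \cite{SW} and for $Q=2$ in \cite{Wu}. Recent preprints describe the two-arm exponent for $1\le Q\le4$ \cite{DKLM}, conformal invariance at $Q=4$ \cite{Averous} and for $1\le Q\le4$ \cite{OAI1}, and the limit of the length of an interface in a square for $1\le Q<4$ \cite{OAI2}.

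Adams, Sander and Ziff \cite{ASZ} measured both dimensions on a cylinder of circumference $W$. They also found that the length $L$ and the height $H$ of a wrapping hull have exponential tails for $Q=1,2,3$. They obtained no scaling collapse at $Q=4$, and they knew of no prediction for the tail of $L$. The height has continuum counterparts, in Cardy's spanning exponents \cite{Cardy} and in the exact law of the electrical thickness of an SLE loop \cite{ACSW}. For the length, the closest result we know is due to Zhan \cite{Zhan}. He shows that the natural length of SLE in a \emph{bounded} set has a tail of the form $\exp(-cx^{2/(2-D_H)})$, which is much thinner than an exponential. None of these results gives the tail of $L$ on a cylinder.

We prove that, for both hulls and all $1\le Q\le 4$,
\[
 c\,e^{-\lambda x}\le P\bigl(L\ge x\av L\bigr)\le C\,e^{-\lambda x}\qquad\text{for all }x\ge0,
\]
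and likewise for $H/W$. The same rate $\lambda=\lambda(W)$ appears on both sides, it lies in $[c,C]$, and $c,C$ do not depend on $W$. This uniformity is the main point, since it carries the bounds to any scaling limit and rules out even a power-law prefactor. The proof does not use conformal invariance.

\section{Model}

We use the square lattice on the cylinder $(\mathbb Z/W\mathbb Z)\times\mathbb Z$. At criticality a bond configuration has a factor $\sqrt Q$ for each open edge and a factor $Q$ for each cluster. We write $\phi$ for the resulting measure on the infinite cylinder, and also for its expectation. The dual lattice has the faces as vertices, and a dual edge is open when it crosses a closed edge. Distances are in the maximum norm. Constants $c,C>0$ depend only on $Q$ and on the arguments shown, and $\asymp$ means equality up to such constants.

Clusters and dual clusters are separated by disjoint loops on the medial lattice. A \emph{corner} is a vertex together with an adjacent face, and each corner is crossed by one loop. A \emph{step} is the piece of a loop between two consecutive corners. It runs beside an open edge or an open dual edge, and we place it at the midpoint of that edge. We orient each loop so that the cluster is on its right. A \emph{hull} is a loop that winds once around the cylinder in the positive direction, so that it is the top boundary of a wrapping cluster. Bottom boundaries are covered by reflection.

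For the complete hull, every step is \emph{counted}. For the external hull, lift the loop to a periodic curve in the plane, and call two of its corners a \emph{pinch} if they have the same face. A step is counted if it does not lie between the two corners of a pinch. The counted steps then follow a simple circuit, the lowest wrapping circuit of the dual cluster above the loop.

We will also use an equivalent description. Let $U$ be the region above the loop, and draw each pinch as a chord in $U$ through its face. Let $O$ be the component of $U$ minus the chords that contains the upper end of the cylinder. The counted steps are those that border $O$. For the complete hull we draw no chords, so that $O=U$.

The length $L$ is the number of counted steps, and the height $H$ is their vertical span. We write $P$ and $\av{\cdot}$ for frequencies and averages along the cylinder, with every hull given the same weight.

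Let $\pi(r,R)$ be the probability, in the plane, that an annulus with radii $r<R$ is crossed by an open arm and a dual arm. For the external hull we ask instead for an open arm and two disjoint dual arms. Put $\pi(R)=\pi(r_0,R)$ for a fixed small radius $r_0$, with $\pi(R)=1$ if $R\le r_0$, and let
\[
 m(r)=r^2\pi(r),\qquad m=m(W).
\]
Finally, divide the cylinder into \emph{blocks}. The block $B_i$ consists of the edges whose midpoints have height in $[iW,(i+1)W)$. It lies between the lines at heights $iW-\frac14$ and $(i+1)W-\frac14$.

Besides the FKG inequality, the spatial Markov property and monotonicity in boundary conditions \cite{Grimmett}, we use the following known facts. They hold for $1\le Q\le4$.

\medskip\noindent\emph{(P1) Crossings} \cite{DST}. A rectangle of size $r$ and fixed shape has an open crossing with probability in $[c,1-c]$, given any configuration at distance more than $\varepsilon r$ from it. Here $c$ depends on the shape and on $\varepsilon$. The same holds for dual crossings. By FKG, a block contains an open wrapping circuit with probability at least $c$, given anything outside it. Also, the number of loop segments crossing an annulus with radii $r$ and $2r$ has an exponential tail, given anything outside the annulus. Indeed, once some crossing clusters have been explored, a further one exists with probability at most $1-c$.

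\medskip\noindent\emph{(P2) Mixing} \cite{DM}. If $A$ and $A'$ depend on the two sides of an annulus with radii $r$ and $2r$, or on the two sides of a block, then $\phi(A\cap A')\asymp\phi(A)\phi(A')$. Events in a box of side $W/4$ have comparable probabilities on the cylinder and in the plane. The usual proof applies to a block without change. One couples the conditioned measure monotonically with the free one, and makes them agree beyond a dual circuit of the larger configuration, or beyond an open circuit of the smaller one.

\medskip\noindent\emph{(P3) Arm separation} \cite{Kesten,Nolin,DMT,GMM}. We have $\pi(r,R)\asymp\pi(r,r')\pi(r',R)$ for $r_0\le r\le r'\le R$, and $\pi(r,2r)\ge c$. At the cost of a constant factor, arms to distance $R$ can be started at a given edge and extended along given disjoint tubes of size comparable to $R$. These are the standard consequences of arm separation, which is proved in \cite{GMM} for all polychromatic patterns, including at $Q=4$.

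\medskip\noindent\emph{(P4) Three arms in a half-plane} \cite{DKKMO,DMT,MM}. Three arms of alternating types cross a half-annulus with radii $r<R$ with probability at most $C(r/R)^{1+c}$.

\medskip\noindent\emph{(P5) Roughness} \cite{AB}. By (P1), dual paths satisfy hypothesis H2 of Aizenman and Burchard. Their theorem gives $\eta>0$ with the following property. With probability as close to one as we wish, every dual path of diameter at least $R$ in a box of side $6R$ meets at least $c(R/r)^{1+\eta}$ squares of a grid of mesh $r$.

\medskip
Apply (P5) to the lowest dual crossing of the box, which passes through the middle of the box with probability at least $c$. Each of its edges is the origin of two disjoint dual arms and one open arm. Taking expectations gives $\pi(r,R)\ge c(r/R)^{1-\eta}$ for both patterns. With (P3), this yields
\begin{equation}\label{growth}
 m(r)\le C(r/R)^{1+\eta}\,m(R)\quad(1\le r\le R),\qquad
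 \sum_{y\in\mathbb Z^2,\,|y|\le r}\pi(|y|)\le Cm(r).
\end{equation}

\section{Method}

We treat the length and the height together. In the length case, the \emph{size} of a hull in a block is its number of counted steps there, divided by $m$. In the height case, the size is $1$ if the hull has a counted step in the block, and $0$ otherwise. Sizes add over blocks, and we write $X$ for the total. Thus $X=L/m$ in the first case and $|X-H/W|\le2$ in the second. Let
\[
 F(x)=\text{mean number per block of hulls with }X\ge x .
\]
By translation invariance, it does not matter whether we assign a hull to the block of its lowest step or to that of its lowest counted step. Our aim is to show that $F(x+y)\asymp F(x)F(y)$.

We first bound the contribution of one block $B$. Let $d(e)$ be the smaller of $W/10$ and the distance from $e$ to the edges outside $B$. In the length case, let $Y_B$ be $2/m$ times the number of edges $e\in B$ with arms from distance $r_0$ to distance $d(e)-1$. In the height case, let $Y_B=1$. Then $Y_B$ depends only on $B$. It bounds the size in $B$ of every hull, whatever the configuration outside. We write $Y_i$ for $Y_{B_i}$.

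\begin{lemma}\label{block}
For every $t>0$, we have $\phi(e^{tY_B}\mid\text{edges outside }B)\le C(t)$.
\end{lemma}

\begin{proof}
Only the length case needs proof. Let $N$ be the number of edges in a box of side $r\le W/100$ that have arms to distance $r$. We claim that
\begin{equation}\label{small}
 \phi\bigl(e^{cN/m(r)}\mid\text{edges outside the tenfold box}\bigr)\le C .
\end{equation}
By (P2) we may work in the plane, without conditioning. We follow the moment method of \cite{BCKS,Kiss}.

Fix a set $S_0$ of $k$ edges in the box, identified with their midpoints. Let $S_j$ be a maximal subset of $S_{j-1}$ with mutual distances at least $2^j$. Stop at the first $J$ with $2^J>r$, where one point remains. Every point of $S_0$ is within $2^{j+1}$ of $S_j$. Let $\ell(e)$ be the last $j$ with $e\in S_j$. If $\ell(e)<J$, join $e$ to a point of $S_{\ell(e)+1}$ at distance less than $2^{\ell(e)+1}$. This defines a tree on $S_0$.

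For $e\in S_j$ and $j$ larger than a fixed constant, call $(e,j)$ \emph{free} if no point of $S_0$ is at a distance between $2^{j-5}$ and $2^j$ from $e$. To a free pair attach the annulus around $e$ with radii $2^{j-3}$ and $2^{j-2}$. These annuli do not overlap. To see this, take free pairs $(e,j)$ and $(e',j')$ with $e'\ne e$ and $j'\le j$. Either $|e-e'|>2^j$, or else $2^{j'}\le|e-e'|<2^{j-5}$ and the second annulus lies in the hole of the first.

At most $Ck$ pairs are not free. Indeed, if $(e,j)$ is not free and $j$ exceeds the fixed constant, then $S_{j-7}$ contains a point $e'\neq e$ with $|e-e'|<2^{j+1}$. One of $e,e'$ therefore has $\ell\in[j-7,j]$. Charge the pair to that point. Since $S_j$ is $2^j$-separated, each point is charged at most $C$ times.

Merge consecutive free annuli around each $e$, which leaves at most $Ck$ annuli. Apply (P2) to each of them, and fill in the missing scales by (P3). The probability that all $k$ edges have arms is then at most
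\[
 C^k\prod_{e\in S_0}\pi(2^{\ell(e)})\le C^k\pi(r)\prod_{\{e,e'\}\in\text{tree}}\pi(|e-e'|).
\]
Sum over the $k^{k-2}$ labelled trees and over positions, using \eqref{growth}. This shows that the $k$th factorial moment of $N$ is at most $(Ckm(r))^k$. Hence $(1+c/m(r))^N$ has bounded expectation, which proves \eqref{small}.

Now choose $\varepsilon$ small in terms of $t$. We may assume that $\varepsilon W$ is large, since otherwise $Y_B\le C(t)$. Apart from $O(W)$ edges next to its boundary, $B$ is covered by boxes whose tenfold enlargements lie in $B$. We use $O(W/2^j)$ boxes of side $2^j$ for each $2^j<\varepsilon W$, and $O(\varepsilon^{-2})$ boxes of side $\varepsilon W$. Then $mY_B/2$ is at most $CW$ plus the sum of the variables $N$ of these boxes.

By \eqref{growth}, $W\le Cm$, and the sum of $m(2^j)$ over the small boxes is at most $C\varepsilon^\eta m$. Jensen's inequality and \eqref{small} therefore bound the required exponential moment of their contribution; a similar covering is used in \cite{Zhan}. The large boxes split into a fixed number of families with disjoint enlargements. Since $m(\varepsilon W)\le C\varepsilon m$, successive use of \eqref{small} bounds the required moment for each family by $C^{C/\varepsilon^2}$. H\"older's inequality combines these bounds.
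\end{proof}

A \emph{strand} of a block, or of a union of consecutive blocks, is a maximal run of steps of a loop inside it. If a strand of $B$ connects the two boundary lines, we call its end on the top line a \emph{tip}. We say that $B$ is \emph{$\delta$-separated at the top} if, in the lift to the plane, no other strand of $B$ with an end on the bottom line comes within $\delta W$ of a tip. Translates of the strand of the tip count as other strands. Separation at the bottom is defined by reflection.

If separation fails, two disjoint strands cross a half-annulus with radii $2\delta W$ and $W/20$, centred at one of $C/\delta$ points of the top line. They produce three alternating arms. By (P2) and (P4), for $W\ge W_0(\delta)$,
\begin{equation}\label{sep}
 \phi(B\text{ is not $\delta$-separated at the top}\mid\text{edges below }B)\le C\delta^c .
\end{equation}

Whether a strand belongs to a hull depends on edges arbitrarily far away. We deal with this by maximizing over the unknown edges. Let $K$ be a union of consecutive blocks, and say that a hull \emph{spans} $K$ if it has counted steps both above and below $K$. Define $a(K)$ as the largest size in $K$ of a hull spanning $K$, over all configurations that agree with the given one on $K$. We put $a(K)=-\infty$ if there is no such hull, and $a(\emptyset)=0$.

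Let $K^+$ be $K$ with one more block added at each end. We \emph{reveal} the edges of $K$, and the edges along all strands of the two added blocks that have an end on the boundary of $K$. Define $b(K)$ as the largest size in $K$ of a hull spanning $K^+$, over all configurations that agree with the given one on the revealed edges. For $K_n=B_1\cup\dots\cup B_n$ we have
\begin{equation}\label{ab}
 a(K_n^+)\le b(K_n)+Y_0+Y_{n+1}.
\end{equation}
Let $E_n(x)$ be the event that $b(K_n)\ge x$, that $B_0$ is $\delta$-separated at the bottom, and that $B_{n+1}$ is $\delta$-separated at the top. This event is determined by the revealed edges. For real $x$, put
\[
 u(x)=\one_{x\le0}+\sum_{n\ge1}\phi\bigl(a(K_n)\ge x\bigr),\qquad
 g_\delta(x)=\one_{x\le0}+\sum_{n\ge1}\phi\bigl(E_n(x)\bigr).
\]
An open wrapping circuit in $K$ forces $a(K)=b(K)=-\infty$. By (P1) and Lemma~\ref{block}, there is a constant $\theta>0$ such that $e^{\theta Y_B}\one\{B\text{ has no such circuit}\}$ has conditional expectation at most $1-c$. Markov's inequality then gives
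\begin{equation}\label{udecay}
 u(x)\le Ce^{-\theta\max(x,0)} .
\end{equation}

The next three lemmas bound $F$ by $u$, then $u$ by $g_\delta$, and finally $g_\delta$ by $F$. Sums over $s$ run over the nonnegative integers.

\begin{lemma}[Cutting]\label{cut}
For all $t>0$ and $x,y\ge0$,
\[
 F(x+y)\le C(t)\sum_s e^{-ts}\,u(x-s)\,u(y-s).
\]
\end{lemma}

\begin{proof}
Consider a hull with $X\ge x+y$ whose lowest counted step is in $B_0$ and whose highest counted step is in $B_p$. Let $n\ge0$ be the first index such that its size in $B_0\cup\dots\cup B_n$ is at least $x$. Its size in $B_n\cup\dots\cup B_p$ is then at least $y$. Let $K$ consist of the blocks with $2\le i<n$, and $K'$ of those with $\max(n,1)<i<p$. Either may be empty. With $Z=Y_0+Y_1+Y_n+Y_p$, we have
\[
 a(K)\ge x-Z,\qquad a(K')\ge y-Z .
\]

Let $M$ be the number of hulls that meet $B_0$. Each of them crosses one of a bounded number of annuli of size comparable to $W$ near $B_0$. By (P1), $M$ has an exponential tail given the edges outside $B_{-1}\cup B_0\cup B_1$. Lemma~\ref{block} and H\"older's inequality give $\phi(Me^{tZ}\mid K\cup K')\le C(t)$. Split according to $s=\lceil Z\rceil$, and apply (P2) across $B_n$. We obtain
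\[
 F(x+y)\le C(t)\sum_s e^{-ts}\sum_{0\le n\le p}\phi\bigl(a(K)\ge x-s\bigr)\,\phi\bigl(a(K')\ge y-s\bigr).
\]
The numbers of blocks in $K$ and $K'$ determine $(n,p)$ up to a bounded number of choices, and the lemma follows.
\end{proof}

\begin{lemma}[Peeling]\label{peel}
For every $t>0$ there is $\delta>0$ such that, for $W\ge W_0(t)$ and all real $x$,
\[
 u(x)\le C(t)\sum_s e^{-ts}g_\delta(x-s).
\]
\end{lemma}

\begin{proof}
Call a block \emph{bad at the top} if it is not $\delta$-separated there, or if $Y_B>1/\delta$. By \eqref{sep}, Lemma~\ref{block} and the Cauchy--Schwarz inequality, we can choose an integer $1/\delta$ so large that
\begin{equation}\label{bad}
 \phi\bigl(e^{tY_B}\one\{B\text{ is bad at the top}\}\mid\text{edges below }B\bigr)\le\tfrac12 .
\end{equation}
The reflected statement holds for blocks that are bad at the bottom.

Let $i$ be the number of consecutive blocks at the lower end of $K_n$ that are bad at the bottom. Let $j$ be the number at the upper end that are bad at the top. Suppose first that $n-i-j\ge3$. Removing these blocks leaves a set $K^+$ whose end blocks are separated. By \eqref{ab},
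\[
 a(K_n)\le b(K)+2/\delta+Z,
\]
where $Z$ is the sum of $Y_B$ over the removed blocks. Condition on $K^+$, and apply \eqref{bad} to the removed blocks from the outside inwards. The probability that they are all bad and that $\lceil Z\rceil=s$ is at most $2^{-i-j}e^{-t(s-1)}$. Summing over $i$, $j$, $s$ and the number of blocks in $K$ gives at most
\[
 4e^t\sum_se^{-ts}g_\delta(x-2/\delta-s),
\]
which has the required form after a shift of $s$.

If $n-i-j\le2$, then all but at most two blocks of $K_n$ can be removed in this way, and $a(K_n)\le Y_1+\dots+Y_n$. This case contributes at most $C(t)\sum_n n2^{-n}e^{-t\max(x,0)}$. It is absorbed, together with $\one_{x\le0}$, by the term $s=\lceil\max(x,0)\rceil$, for which $g_\delta(x-s)\ge1$.
\end{proof}

\begin{lemma}[Gluing]\label{glue}
There is a constant $C_0$, independent of $\delta$, such that for $W\ge W_0(\delta)$, all real $x,y$ and all real $v\ge0$,
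\[
 g_\delta(x)\,g_\delta(y)\le C(\delta)\,e^{C_0v}F(x+y+v).
\]
\end{lemma}

\begin{proof}
We first plan how to join several pieces into one hull, and then show that the plan is realized with sufficient probability.

\smallskip\noindent\emph{Step 1: diagrams.}
Suppose that $E_n(x)$ occurs, and write $K=K_n$. Call the two blocks adjacent to $K^+$ the \emph{gaps}. The revealed strands of $K^+$ that reach a gap end at tips. A \emph{diagram} is a simple closed curve, winding once in the positive direction, that consists of such strands with their orientations and of arcs in the gaps joining tips. We call these arcs \emph{guides}. We define $U$ and $O$ for a diagram as for a hull, using only pinches between corners of its revealed strands. All the chords then lie in $K^+$. A step or a guide is counted if it borders $O$.

Take a hull that attains $b(K)$. An unrevealed strand of an added block has both ends on the outer line, and it encloses no tip. The parts of the hull between revealed strands can therefore be deformed into the gaps. This gives a diagram whose pinches are among those of the hull. It has size at least $x$ in $K$, and it has a counted guide in each gap. Among the diagrams with these two properties, choose one with the fewest guides.

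In the upper gap, any guide that can be reached from the upper end is counted. We claim that the lower gap has a counted guide that can be reached from the lower end. The lower guides cut the half-cylinder below $K^+$ into cells. These form a tree, rooted at the cell that contains the lower end, and they lie alternately outside and inside $U$. A cell inside $U$ has no chord, so it is either contained in $O$ or disjoint from $O$.

Suppose the claim fails. Follow the tree from the root to a cell contained in $O$. The first cell after the root lies in $U\setminus O$, and it has at least two guides on its boundary. Cut $U$ along an arc across this cell from one of these guides to another. The cut avoids $O$ and all the chords. The boundary of the piece containing $O$ is then a diagram with the same $O$ and fewer guides, a contradiction.

\smallskip\noindent\emph{Step 2: joining diagrams.}
Now stack several such sets $K^+$, with a single gap between consecutive ones. In a shared gap, draw the guides of the lower diagram in the lower third, and those of the upper diagram in the upper third. Pull the two reachable counted guides from Step~1 out to the middle circle of the gap, and cut them there. Each diagram now divides this circle into one interval inside its region $U$ and one interval outside it. Deform the guides so that the two divisions coincide, and join the ends.

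The result is one simple closed curve. It has the lower end of the cylinder on its right and the upper end on its left, so it winds once in the positive direction. Both old regions $O$ border the common interval, so they merge into the new region $O$. Thus no counted step is lost. Repeating this in every shared gap gives a diagram whose size is at least the sum of the original sizes.

If the ends facing a gap are $\delta$-separated, there are at most $2/\delta$ tips around it, at distance at least $\delta W$ from one another. We can therefore draw each guide with at most $C(\delta)$ horizontal and vertical segments, leaving the lines vertically. We can also arrange that non-adjacent segments are at distance at least $10\rho$ from each other, and from the lines except at the tips. Here $\rho=c(\delta)W\le\delta W/10$. All these choices depend only on the revealed edges.

\smallskip\noindent\emph{Step 3: realizing a guide.}
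Work in the lift, and let the guide $\beta$ run from $z$ to $z'$. Let $\zeta$ and $\zeta'$ be the strands of the added blocks that end at these tips. Call the $\rho$-neighbourhood of $\beta$ its \emph{corridor}. By separation, the only revealed strands that meet the corridor are $\zeta$, near $z$, and $\zeta'$, near $z'$. Each of them cuts its lifted block in two. Every unrevealed edge of the corridor away from $\beta$ is therefore on the right or on the left of the curve $\zeta\beta\zeta'$. The vertices along the right side of $\zeta$ are joined by revealed open edges, and the same is true of $\zeta'$.

Take a tube $T$ of width $\rho/50$ that follows $\beta$ on its right, at distance $\rho/2$. At each end, let it turn around the tip through the added block and re-enter the gap on the left of $\beta$, for a distance $\rho/4$. By (P1) and FKG, the free measure on $T$ has an open path along the middle of $T$, from one end piece to the other, with probability at least $c(\delta)$. Let $V$ be the set of unrevealed edges of $T$ on the right of $\zeta\beta\zeta'$. Any such path contains a path in $V$ from the right side of $\zeta$ to the right side of $\zeta'$.

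The set $V$ meets $T\setminus V$ only at vertices on these two right sides. Conditioning the free measure on all edges of $T\setminus V$ being open can therefore only wire vertices within each of the two sides. They are already wired by revealed edges. Hence, given any configuration outside $V$ that agrees with the revealed edges, the law on $V$ dominates that of the free measure on $T$. So the open connection in $V$ has conditional probability at least $c(\delta)$. The dual argument gives a dual path on the left of $\beta$ between the left sides of $\zeta$ and $\zeta'$, with the same bound.

These events use disjoint sets of edges, for all guides. By successive conditioning, they all occur in a given gap with probability at least $c(\delta)$, whatever happens in the other gaps.

When they occur, the two paths and parts of $\zeta$ and $\zeta'$ enclose a disc. It lies in the union of the corridor and the pockets that $\zeta$ and $\zeta'$ form with the corridor. No other revealed strand and no other such disc meets this union. A loop cannot cross an open path, a dual path or itself. The loop that enters the disc along $\zeta$ must therefore leave it along $\zeta'$, and it joins $z$ to $z'$ inside the disc. Replacing each guide by this new piece turns the diagram into an actual hull.

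We check that this hull retains the counted steps in each set $K$. A face touched by a new piece lies in its disc or on the bounding dual path. Any other corner of the hull at that face belongs to the same new piece, to $\zeta$ or to $\zeta'$. So a pinch that is absent from the diagram encloses only steps of these three pieces, and none of those steps is in $K$.

\smallskip\noindent\emph{Step 4: adding size.}
We show that there are constants $\delta_0,x_0>0$ such that, with $\delta=\delta_0$,
\begin{equation}\label{seed}
 \phi\bigl(E_1(x_0)\bigr)\ge c .
\end{equation}
Fix an edge $e$ in the middle half of $B_1$. By (P2) and (P3), with probability at least $c\pi(W)$ its arms can be extended as follows. The open arm joins an open wrapping circuit that rises above $K_1^+$. The dual arm joins a dual wrapping circuit that lies above the open one and dips below $K_1^+$. For the external hull, the two dual arms themselves form this circuit, which passes through the dual of $e$. In either case $e$ carries a counted step of a hull lying between the two circuits, and that hull spans $K_1^+$.

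The number of counted steps in $B_1$ of hulls spanning $K_1^+$ thus has mean at least $cm$. Its second moment is at most $Cm^2$, by the length case of Lemma~\ref{block}. So it exceeds $cm$ with probability at least $c$. The number of these hulls has an exponential tail, so $b(K_1)\ge x_0$ with probability at least $c$, for a suitable $x_0$. Taking $\delta_0$ small in \eqref{sep} proves \eqref{seed}.

\smallskip\noindent\emph{Step 5: counting.}
Let $E_n'(x)$ be the event that $n$ is the first index for which $E_n(x)$ occurs. It is determined by the edges revealed for $K_n$. Given $E_n(x)$, the block $B_{n+2}$ has an open wrapping circuit with probability at least $c$, and this prevents $E_{n'}(x)$ for all $n'\ge n+2$. Hence
\begin{equation}\label{first}
 \sum_n\phi\bigl(E_n'(x)\bigr)=\phi\Bigl(\bigcup_nE_n(x)\Bigr)\ge c\sum_n\phi\bigl(E_n(x)\bigr).
\end{equation}

Stack $E_n'(x)$, a translate of $E_{n'}(y)$, and $k=\lceil v/x_0\rceil+1$ translates of the event in \eqref{seed}, with one gap between consecutive pieces. By (P2), they all occur with probability at least $c^k\phi(E_n'(x))\phi(E_{n'}(y))$. Now apply Steps 1--3. Three gaps cost $c(\min(\delta,\delta_0))$ each, and every other gap costs the constant $c(\delta_0)$. With probability at least
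\[
 c(\delta)\,c^k\,\phi\bigl(E_n'(x)\bigr)\,\phi\bigl(E_{n'}(y)\bigr),
\]
we obtain a hull with $X\ge x+y+v$. Its lowest step is in $B_{-1}$, and its highest step is in the top gap.

For different $n$ these events are disjoint. For the same $n$ and different $n'$, the hulls have different top blocks. The sum of the probabilities over $n$ and $n'$ is therefore at most $F(x+y+v)$, and \eqref{first} gives the bound we want. The terms $\one_{x\le0}$ and $\one_{y\le0}$ are handled by leaving the corresponding piece out of the stack.
\end{proof}

Several ideas in this section have earlier sources. Concatenating curves to get supermultiplicativity goes back to Hammersley \cite{Hammersley}. Peeling off badly separated scales is due to Kesten \cite{Kesten}, and gluing to explored paths through tubes is as in \cite{GMM}. The closest result in spirit is that of D'Alimonte and Manolescu \cite{DAM}, who obtain Ornstein--Zernike estimates for connection probabilities, uniformly near criticality. In our problem the conditioning is on a large length. This is not a monotone event, and it favours hulls that fold back many times. The maximum over unknown edges and the diagrams let us keep every fold.

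\section{Results}

\begin{theorem}\label{main}
Let $1\le Q\le4$. There are constants $c,C,W_0>0$, depending only on $Q$, such that the following holds for every $W\ge W_0$ and for both the complete and the external hull. The mean length satisfies
\[
 c\,W^2\pi(W)\le\av L\le C\,W^2\pi(W).
\]
There are rates $\lambda_L(W),\lambda_H(W)\in[c,C]$ such that, for all $x\ge0$,
\begin{align*}
 c\,e^{-\lambda_Lx}&\le P\bigl(L\ge x\av L\bigr)\le C\,e^{-\lambda_Lx},\\
 c\,e^{-\lambda_Hx}&\le P\bigl(H\ge xW\bigr)\le C\,e^{-\lambda_Hx}.
\end{align*}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{peel} with $t=C_0+1$. This fixes $\delta$, and with it $W_0$. For $x,y,s,s'\ge0$, Lemmas~\ref{peel} and~\ref{glue} give
\begin{align}
 u(x-s)\,u(y-s')&\le C\sum_{k,k'\ge0}e^{-(C_0+1)(k+k')}g_\delta(x-s-k)\,g_\delta(y-s'-k')\notag\\
 &\le Ce^{C_0(s+s')}F(x+y).\label{key}
\end{align}
Since $u(0)\ge1$, the choice $y=s'=0$ gives
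\begin{equation}\label{reg}
 u(x-s)\le Ce^{C_0s}F(x).
\end{equation}
Inserting \eqref{reg} in Lemma~\ref{cut}, with $t=2C_0+1$, yields $F(x+y)\le CF(x)F(y)$.

For the reverse inequality, take $y=0$ in Lemma~\ref{cut} and use that $u$ is bounded. With $t=C_0+\theta+1$, we get
\begin{equation}\label{Fu}
 F(x)\le C\sum_se^{-ts}u(x-s).
\end{equation}
Multiplying two copies of \eqref{Fu} and using \eqref{key} gives $F(x)F(y)\le CF(x+y)$. Thus, for a constant $A$ independent of $W$,
\[
 A^{-1}F(x)F(y)\le F(x+y)\le A\,F(x)F(y)\qquad(x,y\ge0).
\]
Moreover, \eqref{reg} with $s=x$, together with \eqref{Fu} and \eqref{udecay}, shows that
\[
 ce^{-C_0x}\le F(x)\le Ce^{-\theta x}.
\]

The function $\log(AF)$ is subadditive and monotone. So $\lambda=-\lim_{x\to\infty}x^{-1}\log F(x)$ exists, and it lies in $[\theta,C_0]$. For each integer $k\ge1$ we have $A^{1-k}F(x)^k\le F(kx)\le A^{k-1}F(x)^k$. Taking $k$th roots and letting $k\to\infty$ gives
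\[
 A^{-1}e^{-\lambda x}\le F(x)\le Ae^{-\lambda x}.
\]
Since $P(X\ge x)=F(x)/F(0)$, we conclude that $P(X\ge x)\asymp e^{-\lambda x}$.

In the length case, integration gives $\av L\asymp m$, and we put $\lambda_L=\lambda\av L/m$. In the height case, $|X-H/W|\le2$ and $\lambda\le C_0$, so we may put $\lambda_H=\lambda$.
\end{proof}

The theorem justifies the use of the cylinder for measuring dimensions. Whenever the planar arm probability is $\pi(W)=W^{-\alpha+o(1)}$, it gives $\av L=W^{2-\alpha+o(1)}$. Integrating the tail also gives
\[
 \av{L^k}\asymp k!\,\bigl(\av L/\lambda_L\bigr)^k,
\]
uniformly in $k$ and $W$, so all moments scale with the same dimension. The normalization by $\av L$ absorbs any logarithmic correction to $\pi(W)$, and so $Q=4$ is not an exception.

We now turn to the histograms, to the scaling limit, and to the shape of a long hull.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, the following statements hold.
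\begin{enumerate}
\item[(a)] There is a bin width $\Delta$, depending only on $Q$, such that $P(x\le L/\av L<x+\Delta)\asymp e^{-\lambda_Lx}$ for all $x\ge0$.
\item[(b)] The laws of $L/\av L$ are tight. If they converge along a sequence $W\to\infty$, then $\lambda_L(W)$ converges along it to some $\lambda\in[c,C]$. The limit law has a tail between $ce^{-\lambda x}$ and $Ce^{-\lambda x}$.
\item[(c)] For all $x\ge1$,
\[
 P\bigl(cx\le H/W\le Cx\;\big|\;L\ge x\av L\bigr)\ge1-Ce^{-x}.
\]
\end{enumerate}
Statements (a) and (b) also hold for $H/W$, with $\lambda_H$ in place of $\lambda_L$.
\end{corollary}

\begin{proof}
For (a), choose $\Delta$ so large that the upper bound of the theorem at $x+\Delta$ is at most half the lower bound at $x$.

For (b), tightness follows from the upper bound. Any limit point $\lambda$ of the rates gives the stated bounds for the limit law. These bounds determine $\lambda$, so the rates converge.

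For (c), the height bound gives $P(H>C'xW)\le Ce^{-(\lambda_L+1)x}$ when the constant $C'$ is large. On the other hand, the counted steps of a hull with $H<\varepsilon xW$ occupy at most $\varepsilon x+2$ blocks. Use Markov's inequality, Lemma~\ref{block} and the bound on $M$ from the proof of Lemma~\ref{cut}. For every $t$ they give
\[
 P\bigl(L\ge x\av L,\ H<\varepsilon xW\bigr)\le e^{-ctx}\,C(t)^{\varepsilon x+3}.
\]
Choose $t$ so that $ct\ge\lambda_L+2$ for all $W\ge W_0$, and then $\varepsilon$ so that $C(t)^\varepsilon\le e$. Dividing both estimates by $P(L\ge x\av L)\ge ce^{-\lambda_Lx}$ finishes the proof.
\end{proof}

Part (c) answers a question raised in \cite{ASZ}. If length grew like the power $D_H$ of height, an exponential tail for $H$ would give a stretched exponential for $L$. Adams, Sander and Ziff argued from simulations of a hull walk that the relation is linear at fixed $W$. Part (c) proves this, up to constants, for the hulls that make up the tail.

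\section{Conclusion}

We have proved the exponential tails conjectured in \cite{ASZ} for the lengths and heights of complete and external hulls, on the square lattice and for all real $1\le Q\le4$. The bounds match up to constant factors, uniformly in the circumference. They pass to every subsequential scaling limit. We also showed that the mean length is of order $W^2\pi(W)$, and that a hull $x$ times longer than average has height of order $xW$.

Some questions are left open. The simulations of \cite{ASZ} used site hulls on the triangular lattice, which we have not treated. We have not computed the rates, and we obtain their convergence as $W\to\infty$ only when the laws themselves converge. The continuum results \cite{Cardy,ACSW} suggest that $\lambda_H$ tends to $2\pi(2-D)$, where $D$ is the dimension of the hull. Our argument gives no closed form for $\lambda_L$.

\begin{thebibliography}{99}
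\small
\bibitem{FK} C.~M. Fortuin and P.~W. Kasteleyn, On the random-cluster model I, \emph{Physica} \textbf{57} (1972) 536.
\bibitem{Grimmett} G. Grimmett, \emph{The Random-Cluster Model}, Springer (2006).
\bibitem{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion, Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$, \emph{Commun. Math. Phys.} \textbf{349} (2017) 47.
\bibitem{GA} T. Grossman and A. Aharony, Structure and perimeters of percolation clusters, \emph{J. Phys. A} \textbf{19} (1986) L745.
\bibitem{SD} H. Saleur and B. Duplantier, Exact determination of the percolation hull exponent in two dimensions, \emph{Phys. Rev. Lett.} \textbf{58} (1987) 2325.
\bibitem{Duplantier} B. Duplantier, Conformally invariant fractals and potential theory, \emph{Phys. Rev. Lett.} \textbf{84} (2000) 1363.
\bibitem{SW} S. Smirnov and W. Werner, Critical exponents for two-dimensional percolation, \emph{Math. Res. Lett.} \textbf{8} (2001) 729.
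\bibitem{Wu} H. Wu, Polychromatic arm exponents for the critical planar FK-Ising model, arXiv:1604.06639.
\bibitem{DKLM} H. Duminil-Copin, K.~K. Kozlowski, P. Lammers and I. Manolescu, Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$, arXiv:2603.06268, section 3.
\bibitem{Averous} E. Averous, H. Duminil-Copin, T. He, P. Lammers and I. Manolescu, Conformal invariance of the planar four-state Potts model and its random-cluster representation, arXiv:2610.08507.
\bibitem{OAI1} OpenAI, Conformal limits of critical square-lattice random-cluster interfaces, preprint (2026), github.com/openai/math.
\bibitem{OAI2} OpenAI, Natural occupation measures for critical square-lattice FK interfaces, preprint (2026), github.com/openai/math.
\bibitem{ASZ} D.~A. Adams, L.~M. Sander and R.~M. Ziff, Fractal dimensions of the $Q$-state Potts model for the complete and external hulls, arXiv:1001.0055.
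\bibitem{Cardy} J. Cardy, The number of incipient spanning clusters in two-dimensional percolation, \emph{J. Phys. A} \textbf{31} (1998) L105.
\bibitem{ACSW} M. Ang, G. Cai, X. Sun and B. Wu, SLE loop measure and Liouville quantum gravity, arXiv:2409.16547.
\bibitem{Zhan} D. Zhan, Exponential integrability of SLE Minkowski content, arXiv:2611.34878.
\bibitem{DM} H. Duminil-Copin and I. Manolescu, Planar random-cluster model: scaling relations, \emph{Forum Math. Pi} \textbf{10} (2022) e23.
\bibitem{Kesten} H. Kesten, Scaling relations for 2D-percolation, \emph{Commun. Math. Phys.} \textbf{109} (1987) 109.
\bibitem{Nolin} P. Nolin, Near-critical percolation in two dimensions, \emph{Electron. J. Probab.} \textbf{13} (2008) 1562.
\bibitem{DMT} H. Duminil-Copin, I. Manolescu and V. Tassion, Planar random-cluster model: fractal properties of the critical phase, \emph{Probab. Theory Relat. Fields} \textbf{181} (2021) 401.
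\bibitem{GMM} L. Gassmann, I. Manolescu and M. Mohanarangan, Generic arm separation for planar percolation models, arXiv:2611.26458.
\bibitem{DKKMO} H. Duminil-Copin, K.~K. Kozlowski, D. Krachun, I. Manolescu and M. Oulamara, Rotational invariance in critical planar lattice models, arXiv:2012.11672.
\bibitem{MM} I. Manolescu and M. Mohanarangan, The Wulff crystal of self-dual FK-percolation becomes round when approaching criticality, arXiv:2603.16318, section 2.
\bibitem{AB} M. Aizenman and A. Burchard, H\"older regularity and dimension bounds for random curves, \emph{Duke Math. J.} \textbf{99} (1999) 419.
\bibitem{BCKS} C. Borgs, J.~T. Chayes, H. Kesten and J. Spencer, Uniform boundedness of critical crossing probabilities implies hyperscaling, \emph{Random Struct. Algorithms} \textbf{15} (1999) 368.
\bibitem{Kiss} D. Kiss, Large deviation bounds for the volume of the largest cluster in 2D critical percolation, arXiv:1404.2118.
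\bibitem{Hammersley} J.~M. Hammersley, The number of polygons on a lattice, \emph{Proc. Camb. Phil. Soc.} \textbf{57} (1961) 516.
\bibitem{DAM} L. D'Alimonte and I. Manolescu, Near-critical Ornstein--Zernike theory for the planar random-cluster model, arXiv:2510.13648.
\end{thebibliography}

\end{document}
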